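\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Semicanonical bases and total positivity]
{Semicanonical bases and total positivity via quiver Grassmannians}
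\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dual semicanonical basis attached to a connected
graph is nonnegative on all totally nonnegative elements exactly in
types $A_1,\dots,A_5$ and $D_4$. In every other type, including $A_6$
and $D_5$, the expansion of the canonical basis in the semicanonical
basis therefore has a negative coefficient. This disproves the
conjecture that these coefficients are the multiplicities in
characteristic cycles, when the multiplicities are taken without signs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a finite connected graph without loops, and let
$\mathfrak n$ be the positive part of the associated symmetric
Kac--Moody algebra. Lusztig constructed two bases of $U(\mathfrak n)$:
the \emph{canonical basis} \cite{L91}, defined by perverse sheaves,
and the \emph{semicanonical basis} \cite{L00}, defined by
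constructible functions. Their duals are bases of the ring of functions
on the (pro)unipotent group $N$ of $\mathfrak n$. The dual
semicanonical basis $\cS^*$ plays a central role in cluster theory.
By the work of Geiss, Leclerc and Schr\"oer \cite{GLS11,GLS12}, it
contains the cluster monomials of all unipotent cells, and it gives
their \emph{generic bases} in the sense of \cite{Dup,Pl}.

A basic property of the dual canonical basis is its compatibility with
total positivity \cite{L94}. Let $N_{\geq0}$ be the monoid generated
by the elements $x_i(t)=\exp(te_i)$ with $t\geq0$. Then every dual
canonical basis element is nonnegative on $N_{\geq0}$. In this paper
we determine when $\cS^*$ has the same property.

\begin{theorem}\label{th:main}
All elements of $\cS^*$ are nonnegative on $N_{\geq0}$ if and only if
$\Delta$ is one of $A_1,\dots,A_5,D_4$.
\end{theorem}

For instance, some element of $\cS^*$ is negative at a totally
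positive unitriangular $7\times7$ matrix.

There was a reason to expect nonnegativity in all types. By analogy
with a conjecture of Lusztig for Weyl groups \cite{L97}, it was
proposed in \cite[Section~1.5]{GLS05} that, in Dynkin type, the
coefficients of a canonical basis element in the semicanonical basis
are the multiplicities in the characteristic cycle of the corresponding
perverse sheaf. The two bases coincide in types $A_1,\dots,A_4$, and a
computation in type $A_5$ in \cite{GLS05} matches the reducible
characteristic cycle of Kashiwara and Saito \cite{KS}. See \cite{DX}
for further work on this conjecture. Multiplicities of a perverse sheaf
are nonnegative, so the following consequence of
Theorem~\ref{th:main} shows that the conjecture fails in this form.

\begin{corollary}\label{cor:transition}
If $\Delta$ is not one of $A_1,\dots,A_5,D_4$, then some canonical
basis element has a negative coefficient in the semicanonical basis.
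\end{corollary}

We do not decide the version of the conjecture in which the
multiplicities carry signs; see Remark~\ref{rem:signs}.

The failure of positivity can be seen in one short formula. Take seven
general linear maps $\C^5\to\C^5$. For all $r$ and $p$, consider the
variety of pairs of subspaces, of dimension $r$ in the source and of
codimension $p$ in the target, such that each map sends the first
subspace into the second. The Euler characteristic of this variety
is the coefficient of $s^pt^r$ in
\begin{equation}\label{eq:example}
(1+s)^5+(1+t)^5-1-140\,st.
\end{equation}
At $s=t=1$ this equals $-77$. That number is the value of an element of
$\cS^*$ at a point of $N_{\geq0}$, for the graph with two vertices and
seven edges.

Negative Euler characteristics of quiver Grassmannians are not new.
Derksen, Weyman and Zelevinsky \cite[Example~3.6]{DWZ} found a curve of
genus $3$ among the Grassmannians of a general representation of the
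quiver with four parallel arrows, and our examples are modelled on
theirs. If special representations are allowed, negative Euler
characteristics occur for every wild quiver \cite{LW}. A negative
coefficient does not force a negative value, however. Values are what
we need, because the set of positive points is the same in all seeds
of a cluster algebra. This lets us pass from quivers with many parallel
arrows to Dynkin types. It also gives the following result on generic
bases of acyclic cluster algebras, where $F_M$ denotes the
$F$-polynomial \eqref{eq:F}.

\begin{theorem}\label{th:acyclic}
Let $Q$ be a connected acyclic quiver. The polynomials $F_M$ of general
representations of $Q$ all have nonnegative coefficients if and only
if $Q$ is of Dynkin or affine type. If $Q$ is wild and is not the
quiver with two vertices and three arrows, then one of them takes a
negative value at a point with positive coordinates.
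\end{theorem}

Section~\ref{sec:background} fixes notation and states the results that
we quote. Section~\ref{sec:kronecker} contains the computations for
generalized Kronecker quivers. In Section~\ref{sec:wild} we prove the
``only if'' part of Theorem~\ref{th:main}, together with
Corollary~\ref{cor:transition} and Theorem~\ref{th:acyclic}.
Section~\ref{sec:tame} treats the remaining six graphs.

\section{Background}\label{sec:background}

We work over $\C$ and write $\chi$ for the Euler characteristic. It is
additive over partitions into locally closed subsets. If all fibers
of a morphism $X\to Y$ have Euler characteristic $c$, then
$\chi(X)=c\,\chi(Y)$. In particular, bijective morphisms preserve $\chi$.

Let $A$ be a basic finite-dimensional algebra with vertices
$1,\dots,n$. For an $A$-module $M$, let $\Gr_\ee(M)$ be the variety of
submodules with dimension vector $\ee$, and put
\begin{equation}\label{eq:F}
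F_M(y)=\sum_\ee\chi(\Gr_\ee(M))\,y_1^{e_1}\cdots y_n^{e_n}.
\end{equation}
We have $F_{M\oplus M'}=F_MF_{M'}$ by \cite[Proposition~3.2]{DWZ}.
All quiver Grassmannians of an indecomposable representation of a
Dynkin or acyclic affine quiver have cell decompositions \cite{CEFR}.
These two facts give the following.

\begin{proposition}\label{pr:tame}
If $M$ is any representation of an acyclic quiver of Dynkin or affine
type, then $F_M$ has nonnegative coefficients.
\end{proposition}

Let $I_1,\dots,I_n$ be the indecomposable injective $A$-modules.
For $g\in\Z^n$, the polynomial $F_{\ker f}$ is constant for $f$ in a
dense open subset of
\[
\Hom_A\Bigl(\bigoplus_{g_i>0}I_i^{g_i},\
\bigoplus_{g_i<0}I_i^{-g_i}\Bigr).
\]
We call these constant values the \emph{generic $F$-polynomials} of
$A$. For a path algebra they are the $F$-polynomials of general
representations of all dimension vectors \cite{Pl}.

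Some authors use cokernels of maps between projectives, or quotients
instead of submodules. These changes replace $A$ by its opposite, or
$F(y)$ by a monomial times $F(y_1^{-1},\dots,y_n^{-1})$. Neither
affects the arguments below.

Let $\Lambda$ be the preprojective algebra of $\Delta$, with simple
modules $S_i$ at the vertices. For a word $\ii=(i_1,\dots,i_r)$ write
$x_\ii(t)=x_{i_1}(t_1)\cdots x_{i_r}(t_r)$. A finite-dimensional
nilpotent $\Lambda$-module $M$ defines a function $\varphi_M$ on $N$
with
\begin{equation}\label{eq:phi}
\varphi_M(x_\ii(t))=\sum_{a\in\Z_{\geq0}^r}
\chi(\mathcal F_{\ii,a}(M))\,t_1^{a_1}\cdots t_r^{a_r}.
\end{equation}
Here $\mathcal F_{\ii,a}(M)$ is the variety of chains of submodules
$0=M^0\subset\dots\subset M^r=M$ with
$M^k/M^{k-1}\cong S_{i_k}^{a_k}$; see \cite{GLS11}. (Reading chains in
the opposite order amounts to an anti-automorphism of $N$ that
preserves $N_{\geq0}$.) One has
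$\varphi_{M\oplus M'}=\varphi_M\varphi_{M'}$. The basis $\cS^*$
consists of the functions $\varphi_M$, where $M$ is a general point of
an irreducible component of a variety of nilpotent $\Lambda$-modules.

Suppose now that $\ii$ is a reduced word for a Weyl group element $w$.
It determines a Frobenius category $\cC_w$ of $\Lambda$-modules, and
the $\varphi_M$ with $M\in\cC_w$ span a cluster algebra $\cA_w$
\cite{GLS11}. For the longest element in Dynkin type, $\cC_w$ consists
of all finite-dimensional modules.

The initial quiver of $\cA_w$ has vertices $1,\dots,r$. Let $k^+$ be
the next position after $k$ that carries the letter $i_k$. The vertex
$k$ is mutable when $k^+$ exists. Up to reversing all arrows, mutable
vertices $k<l$ are joined as follows:
\begin{equation}\label{eq:quiver}
\begin{cases}
\text{one arrow }l\to k,&\text{if }l=k^+;\\
\text{one arrow $k\to l$ per edge between $i_k$ and $i_l$},
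&\text{if }l<k^+<l^+.
\end{cases}
\end{equation}
We denote this mutable part by $Q_\ii$.

Every seed has the form $(z_1,\dots,z_r;\tilde B)$, where the $z_k$ are
the functions of the indecomposable summands of a cluster-tilting
module $T\in\cC_w$. Mutation of seeds corresponds to mutation of $T$.
The stable endomorphism algebra $A_T$ is finite-dimensional, and its
quiver is the mutable part of the quiver of the seed, up to reversing
all arrows. For mutable $k$, put $\hat y_k=\prod_lz_l^{b_{lk}}$.

\begin{theorem}[Geiss--Leclerc--Schr\"oer]\label{th:GLS}
The following hold in every seed of $\cA_w$.
\begin{enumerate}
\item For $M\in\cC_w$, the function $\varphi_M$ is a Laurent monomial in
$z_1,\dots,z_r$ times $F_{\Ext^1_\Lambda(T,M)}(\hat y)$.
\item The polynomials arising in \textup{(1)} from the elements of
$\cS^*\cap\cA_w$ are exactly the generic $F$-polynomials of $A_T$.
\item The map $t\mapsto(z_k(x_\ii(t)))_k$ is a bijection of $\R_{>0}^r$
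onto itself.
\end{enumerate}
\end{theorem}

These statements come from \cite[Theorems~1--5]{GLS12}. Part (2) is
stated there for strongly reduced components, which are identified with
general presentations in \cite[Theorem~1.2]{Pl}. For (3), the Chamber
Ansatz provides one seed in which the map is an invertible monomial
map, and mutations are subtraction-free in both directions.

The matrix $\tilde B$ has independent columns. Indeed, in the initial
seed the last nonzero entry of column $k$ is in row $k^+$, and
mutation preserves rank \cite[Lemma~3.2]{BFZ}. Together with (3), this
gives:
\begin{equation}\label{eq:onto}
\text{every positive vector equals $\hat y(x_\ii(t))$ for some
$t\in\R_{>0}^r$.}
\end{equation}

\section{General representations of generalized Kronecker quivers}
\label{sec:kronecker}

Let $Q_b$ be the quiver with $b$ arrows from $1$ to $2$, and let
$M=(M_1,M_2;f_1,\dots,f_b)$ be a representation of dimension
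$(d_1,d_2)$. Taking annihilators in $M_2^*$, we identify
$\Gr_{(r,d_2-p)}(M)$ with
\[
X_{r,p}=\{(U,V)\in\Gr_r(M_1)\times\Gr_p(M_2^*):
V\text{ annihilates every }f_k(U)\}.
\]
Put $P_M(s,t)=\sum_{r,p}\chi(X_{r,p})s^pt^r$, so that
$F_M(y_1,y_2)=y_2^{d_2}P_M(y_2^{-1},y_1)$.

\begin{theorem}\label{th:kronecker}
For every $b\geq4$ there is a dimension vector whose general
$Q_b$-representation $M$ satisfies $P_M(s,t)<0$ for some $s,t>0$.
For $b=3$ and $M$ general of dimension $(4,4)$, the polynomial $P_M$
has a negative coefficient.
\end{theorem}

We use the stratification of Caldero and Zelevinsky
\cite[Proposition~3.8]{CZ}. Let $Z_{r,p}\subset\Gr_r(M_1)$ consist of
the subspaces $U$ for which $\sum_kf_k(U)$ has codimension exactly $p$.
The fiber of $X_{r,q}$ over such a $U$ is $\Gr_q(\C^p)$, whence
\begin{equation}\label{eq:strata}
P_M(s,t)=\sum_{r,p}\chi(Z_{r,p})(1+s)^pt^r.
\end{equation}
We also need two standard lemmas.

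\begin{lemma}\label{lem:empty}
If $M$ is general and $r(d_1-r)+p(d_2-p)<brp$, then $X_{r',p'}$ and
$Z_{r',p'}$ are empty for all $r'\geq r$ and $p'\geq p$.
\end{lemma}

\begin{proof}
A fixed pair $(U,V)$ imposes $brp$ independent linear conditions on
$M$, and the pairs form a variety of dimension $r(d_1-r)+p(d_2-p)$.
So $X_{r,p}$ is empty for general $M$. A point of $X_{r',p'}$ or
$Z_{r',p'}$ would give a point of $X_{r,p}$ by passing to subspaces.
\end{proof}

\begin{lemma}\label{lem:curve}
For $m,n\geq3$, the common zeros of $m+n-3$ general bilinear forms on
$\PP^{m-1}\times\PP^{n-1}$ form a smooth curve $C_{m,n}$ with
\[
\chi(C_{m,n})=-(n-3)\binom{m+n-3}{m-2}-(m-3)\binom{m+n-3}{m-1}.
\]
In particular, $\chi(C_{3,4})=-4$, $\chi(C_{4,5})=-50$ and
$\chi(C_{5,5})=-140$.
\end{lemma}

\begin{proof}
Smoothness follows from Bertini's theorem. Let $H_1,H_2$ be the
hyperplane classes. The curve has class $(H_1+H_2)^{m+n-3}$, so the two
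binomial coefficients are the degrees of $H_1$ and $H_2$ on it. By
adjunction its canonical class is $(n-3)H_1+(m-3)H_2$. The Euler
characteristic is minus the degree of this class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kronecker}]
First let $b\geq6$. Choose $m,n$ with $m+n=b+3$ and $n-m\in\{0,1\}$,
and let $M$ be general of dimension $(m,n)$. Since
\[
(m-1)+2(n-2)-2b=1-m<0,
\]
Lemma~\ref{lem:empty} applies to $(r,p)=(1,2)$, and by symmetry to
$(2,1)$. The only nonempty $X_{r,p}$ with $r,p\geq1$ is therefore
$X_{1,1}=C_{m,n}$. Those with $rp=0$ are ordinary Grassmannians, so
\begin{equation}\label{eq:P-large}
P_M(s,t)=(1+s)^n+(1+t)^m-1+\chi(C_{m,n})\,st.
\end{equation}
For $b=6$ we get $P_M(\tfrac23,1)=(\tfrac53)^5+15-\tfrac{100}3<0$.
For $b\geq7$ we have $m\geq5$, and
\[
-\chi(C_{m,n})\geq2\binom{m+n-2}{m-1}
\geq2\binom{2m-2}{m-1}>3\cdot2^m\geq2^m+2^n.
\]
The strict inequality reads $140>96$ for $m=5$, and its left side more
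than doubles when $m$ grows by one. Hence $P_M(1,1)<0$. The case $b=7$
of \eqref{eq:P-large} is \eqref{eq:example}.

For $b\leq5$, write $f_a=\sum_ka_kf_k$ for $a\in\C^b$, and put
\[
C=\{(u,a)\in\PP(M_1)\times\PP^{b-1}:f_a(u)=0\}.
\]
For general $M$, this variety is cut out by $d_2$ general bilinear forms.

Let $b=5$ and $(d_1,d_2)=(4,6)$, so that $\chi(C)=-50$.
Lemma~\ref{lem:empty} applies to $(2,1)$ and $(1,3)$. Thus, for $u\neq0$,
the map $a\mapsto f_a(u)$ has rank $5$ or $4$, and $C$ projects
bijectively onto the locus $Z_{1,2}$ where the rank is $4$. The
complement $Z_{1,1}\subset\PP^3$ has Euler characteristic $54$. By
\eqref{eq:strata},
\[
P_M=(1+s)^6+\bigl(54(1+s)-50(1+s)^2\bigr)t+6t^2+4t^3+t^4,
\]
and $P_M(1,1)=-17$.

Let $b=4$ and $(d_1,d_2)=(5,6)$, so that again $\chi(C)=-50$.
Lemma~\ref{lem:empty} applies to $(1,4)$, $(2,2)$ and $(3,1)$. As
before, $\chi(Z_{1,3})=-50$ and $\chi(Z_{1,2})=55$. It remains to compute
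$\chi(X_{2,1})$. For $v\in\PP(M_2^*)$, consider the bilinear form
$(a,u)\mapsto v(f_a(u))$ on $\C^4\times M_1$. Its rank is at least $3$,
because $X_{3,1}$ is empty. Hence both $X_{2,1}$ and
\[
Y=\{(v,a)\in\PP(M_2^*)\times\PP^3:v\circ f_a=0\}
\]
project bijectively onto the set of $v$ for which the rank is $3$.

For $a\neq0$ we have $\dim\ker f_a\leq1$. Indeed, the pairs
$(a,U)\in\PP^3\times\Gr_2(M_1)$ form a variety of dimension $9$, while
$f_a(U)=0$ imposes $12$ conditions on $M$. So $C$ maps injectively to
$\PP^3$. The fiber of $Y\to\PP^3$ is a projective line over the image
of $C$ and a point elsewhere. This gives
$\chi(X_{2,1})=\chi(Y)=4-50=-46$. We conclude that
\begin{align*}
P_M={}&(1+s)^6+\bigl(55(1+s)^2-50(1+s)^3\bigr)t\\
&+(10-46s)t^2+10t^3+5t^4+t^5,
\end{align*}
and $P_M(1,1)=-136$.

Finally, let $b=3$ and $(d_1,d_2)=(4,4)$. Lemma~\ref{lem:empty} applies
to $(1,3)$. So $X_{1,2}$ and $C$ both project bijectively onto
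$Z_{1,2}$, and $\chi(X_{1,2})=\chi(C)=-4$.
\end{proof}

\section{Negative values in wild type}\label{sec:wild}

We first transfer Theorem~\ref{th:kronecker} to algebras with more
vertices.

\begin{proposition}\label{pr:algebra}
Let $A$ be a basic finite-dimensional algebra whose quiver contains
$Q_b$, with $b\geq4$, as a full subquiver. Then some generic
$F$-polynomial of $A$ is negative at a point with positive coordinates.
\end{proposition}

\begin{proof}
Let the subquiver have vertices $1,2$, and let $B$ be the quotient of
$A$ by the idempotents of all other vertices. The relations of $A$ are
combinations of paths of length at least two, and $Q_b$ has no such
paths. Hence $B=\C Q_b$.

Take $(d_1,d_2)$ from the proof of Theorem~\ref{th:kronecker}. It
satisfies $bd_2>d_1$. Let $M$ be the kernel of a general map
\[
f:I_2^{d_2}\longrightarrow I_1^{bd_2-d_1}.
\]
The left exact functor $\Hom_A(B,-)$ sends a module to its largest
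submodule supported on $\{1,2\}$. It takes $I_1,I_2$ to the
indecomposable injective $B$-modules, of dimensions $(1,0)$ and $(b,1)$.
On morphisms between these injectives it is induced by the projection
$A\to B$, so it is surjective. Therefore $M'=\Hom_A(B,M)$ is the kernel
of a general map between the corresponding injective $B$-modules.

Explicitly, $M'_2=\C^{d_2}$, the space $M'_1$ is a general subspace of
dimension $d_1$ in $(\C^{d_2})^b$, and the arrows are the $b$
projections. This is a general $Q_b$-representation of dimension
$(d_1,d_2)$.

The submodules of $M$ supported on $\{1,2\}$ are those of $M'$, so
\[
F_M(y_1,y_2,0,\dots,0)=F_{M'}(y_1,y_2).
\]
By Theorem~\ref{th:kronecker} this is negative for some $y_1,y_2>0$.
By continuity, $F_M$ stays negative when the other variables are given
small positive values.
\end{proof}

\begin{proposition}\label{pr:word}
Let $\ii$ be a reduced word for $w$. Suppose that $Q_\ii$ has a
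connected, wild, acyclic full subquiver with at least three vertices.
Then $\rho(x_\ii(t))<0$ for some $\rho\in\cS^*\cap\cA_w$ and
$t\in\R_{>0}^r$.
\end{proposition}

\begin{proof}
By a theorem of Buan and Reiten \cite{BR}, a connected acyclic quiver
has a finite mutation class only if it is of Dynkin or affine type or
has at most two vertices. So the given subquiver has an infinite
mutation class, and its arrow multiplicities are unbounded in that
class. Mutation at its vertices commutes with restriction to it. Hence
some seed of $\cA_w$ has two mutable vertices joined by $b\geq4$ arrows.

Apply Proposition~\ref{pr:algebra} to the algebra $A_T$ of this seed.
We obtain a generic $F$-polynomial $F$ and a positive vector $y$ with
$F(y)<0$. By Theorem~\ref{th:GLS}(2), some $\rho\in\cS^*\cap\cA_w$ is a
Laurent monomial in the $z_k$ times $F(\hat y)$. By \eqref{eq:onto},
$y=\hat y(x_\ii(t))$ for some positive $t$. All $z_k$ are positive at
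$x_\ii(t)$, so $\rho$ is negative there.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{th:main}]
A connected graph outside the list is either not Dynkin, or contains
$D_5$ or $A_6$ as a full subgraph. In each case we exhibit a word to
which Proposition~\ref{pr:word} applies.

Suppose that $\Delta$ is not Dynkin and has vertices $1,\dots,n$. Let
$\ii$ be the word $(1,\dots,n)$ repeated three times. It is reduced,
since all powers of a Coxeter word in an infinite irreducible Coxeter
group are reduced \cite{Sp}. The positions $k\leq2n$ are mutable, with
$k^+=k+n$. By \eqref{eq:quiver}, the positions $n+1,\dots,2n$ span an
acyclic orientation of $\Delta$. Among them, position $1$ is joined
only to $n+1$. So $Q_\ii$ has an acyclic full subquiver whose graph is
$\Delta$ with a new leaf attached at the vertex $1$. It is wild and has
at least three vertices.

For $D_5$, label the branch vertex $1$, its neighbors $2,3,4$, and the
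last vertex $5$. The word $(1,\dots,5)$ repeated four times is a reduced
word for the longest element of this subgraph. The same construction
gives $D_5$ with a new leaf at the branch vertex. This tree properly
contains $\tilde D_4$, so it is wild.

For $A_6$, with its vertices labeled along the path, take the reduced
word
\[
\ii=(1,3,5,2,4,6,\ 1,3,5,2,4,6,\ 1,3,5,2,4,6,\ 1,3,5).
\]
The positions $k\leq15$ are mutable, with $k^+=k+6$. By
\eqref{eq:quiver}, the full subquiver on $\{1,2,4,5,10,11,14\}$ has
exactly the arrows
\[
1\to4,\quad2\to4,\quad2\to5,\quad10\to4,\quad11\to5,\quad
10\to14,\quad11\to14.
\]
It is acyclic, and its graph is a hexagon with a leaf attached. Hence
it is wild.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
Products of divided powers of the $e_i$ have nonnegative coefficients
in the canonical basis \cite{L91}. Expanding the exponentials in
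$x_\ii(t)$, we see that every dual canonical basis element $b^*$ is
nonnegative on $N_{\geq0}$.

Write $b=\sum_fc_{b,f}f$, where $f$ runs over the semicanonical basis.
Dually, $f^*=\sum_bc_{b,f}b^*$. If all $c_{b,f}$ were nonnegative, every
element of $\cS^*$ would be nonnegative on $N_{\geq0}$. We have just
shown that this is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:acyclic}]
Proposition~\ref{pr:tame} covers Dynkin and affine quivers, and
Theorem~\ref{th:kronecker} covers wild quivers with two vertices. Let
$Q$ be wild with at least three vertices. Take $w=c^2$ for a Coxeter
element $c$ adapted to $Q$. The algebra $A_T$ of the initial seed is
then the path algebra of $Q$, up to passing to the opposite
\cite[Section~16]{GLS11}.

By Proposition~\ref{pr:word}, some $\rho\in\cS^*\cap\cA_w$ is negative
at a point $x_\ii(t)$ with $t$ positive. Apply Theorem~\ref{th:GLS} in
the initial seed. It writes $\rho$ as a Laurent monomial times
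$F_M(\hat y)$, with $M$ a general representation of $Q$. The monomial
and all $\hat y_k$ are positive at $x_\ii(t)$. So $F_M$ takes a negative
value at a positive point, and in particular has a negative
coefficient.
\end{proof}

\section{Preprojective algebras of finite and tame type}\label{sec:tame}

The following stronger statement completes the proof of
Theorem~\ref{th:main}.

\begin{theorem}\label{th:tubular}
If $\Delta$ is one of $A_1,\dots,A_5,D_4$, then $\varphi_M$ is
nonnegative on $N_{\geq0}$ for every finite-dimensional
$\Lambda$-module $M$.
\end{theorem}

We use three known facts about types $A_5$ and $D_4$. Let $\XX$ be the
weighted projective line with weights $(p_1,p_2,p_3)$ equal to $(6,3,2)$
and $(3,3,3)$, respectively. Let
$\cC=D^b(\operatorname{coh}\XX)/\tau^{-1}[1]$ be its cluster category.
\begin{enumerate}
\item[(a)] The stable module category of $\Lambda$ is triangle
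equivalent to $\cC$; see \cite{GLS05,BG}.
\item[(b)] The indecomposable objects of $\cC$ are the indecomposable
sheaves. Its cluster-tilting objects are the tilting sheaves, and any
two of them are connected by mutations \cite{BKL}.
\item[(c)] Every indecomposable sheaf is taken to a sheaf of finite
length by an autoequivalence of $D^b(\operatorname{coh}\XX)$ \cite{LM}.
This induces an autoequivalence of $\cC$.
\end{enumerate}

\begin{lemma}\label{lem:seed}
For every indecomposable $E\in\cC$ there is a cluster-tilting object $T$
such that the $\End_\cC(T)$-module $\Ext^1_\cC(T,E)$ has an
$F$-polynomial with nonnegative coefficients.
\end{lemma}

\begin{proof}
By (c) we may assume that $E$ is a sheaf of finite length, supported at
one point. Number the weighted points so that this point is neither
the second nor the third. In the usual notation for line bundles on
$\XX$, put
\[
L=\bigoplus_{j=0}^{p_1}\cO(j\vec x_1),\qquad
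R=\bigoplus_{k=2}^3\bigoplus_{j=1}^{p_k-1}\cO/\cO(-j\vec x_k).
\]
The bundle $L$ is a summand of the canonical tilting bundle, so it is
rigid. At each of its two points, $R$ consists of uniserial sheaves with
a common top and of length less than the rank of the tube. Hence $R$ is
rigid too.

We have $\Ext^1_\XX(L,R)=0$, since $L$ is a bundle and $R$ has finite
length. At the $k$th point, for $k=2,3$, the only simple sheaf receiving
a nonzero map from $L$ is $\cO/\cO(-\vec x_k)$. It is not a composition
factor of $\tau R$. So $\Hom_\XX(L,\tau R)=0$, and Serre duality gives
$\Ext^1_\XX(R,L)=0$. Thus $T=L\oplus R$ is rigid. It has
$2+\sum_k(p_k-1)$ distinct indecomposable summands, which is the rank of
$K_0(\XX)$, so it is a tilting sheaf.

The orbit category grades $\End_\cC(T)$ in degrees $0$ and $1$. It
compatibly grades
\[
\Ext^1_\cC(T,E)=\Hom_\XX(T,\tau E)\oplus\Ext^1_\XX(T,E)
\]
in the same two degrees. Since $E$ and $R$ have disjoint supports, the
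second summand vanishes and the first equals $\Hom_\XX(L,\tau E)$.
Therefore the degree one part of $\End_\cC(T)$ acts by zero, as do the
idempotents belonging to $R$. The submodules of $\Ext^1_\cC(T,E)$ are
thus its $\End_\XX(L)$-submodules.

The algebra $\End_\XX(L)$ is the path algebra of the quiver formed by a
directed path of length $p_1$ and one arrow from its first vertex to
its last. This quiver is acyclic of affine type, so
Proposition~\ref{pr:tame} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tubular}]
A $\Lambda$-module in type $A_n$ with $n<5$ is also one in type $A_5$,
with the same varieties in \eqref{eq:phi}. So we may assume that
$\Delta$ is $A_5$ or $D_4$. Let $\ii$ be a reduced word for the longest
element $w$. The points $x_\ii(t)$ with $t$ positive are dense in
$N_{\geq0}$ \cite{L94}, so it suffices to check the sign there. By
multiplicativity we may also assume that $M$ is indecomposable.

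If $M$ is projective, then $\varphi_M$ is a frozen variable, and it is
positive by Theorem~\ref{th:GLS}(3). Otherwise, use (a) to regard $M$ as
an object of $\cC$, and choose $T$ by Lemma~\ref{lem:seed}. By (b), $T$
together with the projective modules defines a seed of $\cA_w$. By
Theorem~\ref{th:GLS}(1), the Laurent expansion of $\varphi_M$ in that
seed has nonnegative coefficients. Theorem~\ref{th:GLS}(3) now gives
$\varphi_M(x_\ii(t))\geq0$.
\end{proof}

We end with some comments on the scope of these results.

\begin{remark}
The example in the introduction can be checked without
Theorem~\ref{th:GLS}. A $Q_b$-representation is a $\Lambda$-module on
which the reversed arrows vanish, and such modules of a given dimension
vector fill an irreducible component. A chain of type $(2,1,2,1)$ in
\eqref{eq:phi} is determined by its middle term, which is an arbitrary
subrepresentation. Hence
$\varphi_M(x_2(1)x_1(1)x_2(1)x_1(1))=P_M(1,1)$.
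\end{remark}

\begin{remark}\label{rem:signs}
In Dynkin type both bases are indexed by orbits of quiver
representations. One may conjecture that the transition coefficient for
orbits $O,O'$ is the characteristic cycle multiplicity times
$(-1)^{\dim O-\dim O'}$. Corollary~\ref{cor:transition} does not
contradict this statement. It shows that, if the statement holds, then
nonzero multiplicities occur in odd codimension in types $A_6$ and $D_5$.
\end{remark}

\begin{remark}
For $Q_3$ we have found a generic $F$-polynomial with a negative
coefficient, but we do not know whether one takes a negative value at a
positive point. This does not affect Theorem~\ref{th:main}, whose proof
for the graph with a triple edge uses a longer word.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
M.~Barot, C.~Geiss, Tubular cluster algebras,
\textsl{Math. Z.} \textbf{271} (2012).

\bibitem{BKL}
M.~Barot, D.~Kussin, H.~Lenzing,
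The cluster category of a canonical algebra,
\textsl{Trans. Amer. Math. Soc.} \textbf{362} (2010).

\bibitem{BFZ}
A.~Berenstein, S.~Fomin, A.~Zelevinsky,
Cluster algebras III: Upper bounds and double Bruhat cells,
\textsl{Duke Math. J.} \textbf{126} (2005).

\bibitem{BR}
A.~Buan, I.~Reiten, Acyclic quivers of finite mutation type,
\textsl{Int. Math. Res. Not.} (2006).

\bibitem{CZ}
P.~Caldero, A.~Zelevinsky,
Laurent expansions in cluster algebras via quiver representations,
\textsl{Mosc. Math. J.} \textbf{6} (2006).

\bibitem{CEFR}
G.~Cerulli Irelli, F.~Esposito, H.~Franzen, M.~Reineke,
Cell decompositions and algebraicity of cohomology for quiver
Grassmannians, \textsl{Adv. Math.} \textbf{379} (2021).

\bibitem{DX}
T.~Deng, B.~Xu, The characteristic cycles and semi-canonical bases on
type $A$ quiver variety, \textsl{J. Algebra} \textbf{598} (2022).

\bibitem{DWZ}
H.~Derksen, J.~Weyman, A.~Zelevinsky,
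Quivers with potentials and their representations II: Applications to
cluster algebras, \textsl{J. Amer. Math. Soc.} \textbf{23} (2010).

\bibitem{Dup}
G.~Dupont, Generic variables in acyclic cluster algebras,
\textsl{J. Pure Appl. Algebra} \textbf{215} (2011).

\bibitem{GLS05}
C.~Geiss, B.~Leclerc, J.~Schr\"oer,
Semicanonical bases and preprojective algebras,
\textsl{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{38} (2005).

\bibitem{GLS11}
C.~Geiss, B.~Leclerc, J.~Schr\"oer,
Kac--Moody groups and cluster algebras,
\textsl{Adv. Math.} \textbf{228} (2011).

\bibitem{GLS12}
C.~Geiss, B.~Leclerc, J.~Schr\"oer,
Generic bases for cluster algebras and the Chamber Ansatz,
\textsl{J. Amer. Math. Soc.} \textbf{25} (2012).

\bibitem{KS}
M.~Kashiwara, Y.~Saito, Geometric construction of crystal bases,
\textsl{Duke Math. J.} \textbf{89} (1997).

\bibitem{LM}
H.~Lenzing, H.~Meltzer, Sheaves on a weighted projective line of genus
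one, and representations of a tubular algebra, in:
\textsl{Representations of Algebras}, CMS Conf. Proc. \textbf{14}, 1993.

\bibitem{LW}
O.~Lorscheid, T.~Weist, Representation type via Euler characteristics
and singularities of quiver Grassmannians,
\textsl{Bull. Lond. Math. Soc.} \textbf{51} (2019).

\bibitem{L91}
G.~Lusztig, Quivers, perverse sheaves, and quantized enveloping
algebras, \textsl{J. Amer. Math. Soc.} \textbf{4} (1991).

\bibitem{L94}
G.~Lusztig, Total positivity in reductive groups, in:
\textsl{Lie Theory and Geometry}, Progr. Math. \textbf{123},
Birkh\"auser, 1994.

\bibitem{L97}
G.~Lusztig, Constructible functions on the Steinberg variety,
\textsl{Adv. Math.} \textbf{130} (1997).

\bibitem{L00}
G.~Lusztig, Semicanonical bases arising from enveloping algebras,
\textsl{Adv. Math.} \textbf{151} (2000).

\bibitem{Pl}
P.-G.~Plamondon, Generic bases for cluster algebras from the cluster
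category, \textsl{Int. Math. Res. Not.} (2013).

\bibitem{Sp}
D.~Speyer, Powers of Coxeter elements in infinite groups are reduced,
\textsl{Proc. Amer. Math. Soc.} \textbf{137} (2009).

\end{thebibliography}
\end{document}
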